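\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\mathbf L}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Finite simple groups among periodic groups]{An identification theorem for the finite simple groups among periodic groups}
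\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a periodic group saturated with groups from a finite set of finite non-abelian simple groups is isomorphic to a member of that set. This answers Shlepkin's Problem 18.113 in the Kourovka Notebook.
\end{abstract}

\maketitle

\section{Introduction}

This article shows that the finite non-abelian simple groups can be recognized, in the class of all periodic groups, from the way in which their finite subgroups are embedded. The relevant notion is due to A.~K.~Shlepkin.

\begin{definition}
Let $\mathfrak M$ be a set of finite groups. A group $G$ is \emph{saturated} with groups from $\mathfrak M$ if every finite subgroup of $G$ lies in a subgroup isomorphic to a member of $\mathfrak M$.
\end{definition}

Much of the work on this notion is directed at Problem 14.101 of the Kourovka Notebook \cite{Kourovka}, which asks whether a periodic group saturated with finite simple groups of Lie type of bounded rank is itself of Lie type. We refer to the survey \cite{LM} and, for rank $1$, to \cite{ShlepkinRank1}. In Problem 18.113 of \cite{Kourovka}, Shlepkin takes $\mathfrak M$ to be an arbitrary finite set of finite non-abelian simple groups, and asks whether a periodic group saturated with groups from $\mathfrak M$ must be isomorphic to one of them.

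Shlepkin and Rubashkin \cite{SR} obtained restrictions on the sets $\mathfrak M$ for which the second question could have a negative answer. Lytkina, Tukhvatullina and Filippov \cite{LTF} gave a positive answer when $\mathfrak M$ consists of groups $\PSL_3(q)$ and $\PSU_3(q)$. The strongest result known to us is that of Sabodakh \cite{Sabodakh}. It gives a positive answer provided that $\mathfrak M$ contains none of the groups $\PSL_n(q)$, $\PSU_n(q)$, $\E_6(q)$ and ${}^2\E_6(q)$ with $q$ odd and $n\ge 4$. The difficulty with these families is that a Sylow $2$-subgroup can centralize non-trivial elements of odd order. In the periodic group such elements might generate an infinite group of Burnside type, about which arguments with pairs of involutions say nothing directly. We remove all restrictions on $\mathfrak M$.

\begin{theorem}\label{Main}
Suppose that $\mathfrak M$ is a finite set of finite non-abelian simple groups and that $G$ is a periodic group saturated with groups from $\mathfrak M$. Then $G$ is isomorphic to a member of $\mathfrak M$.
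\end{theorem}

If $K$ is a finite non-abelian simple group, then the free product $K*K$ is saturated with copies of $K$, so periodicity is needed. A free Burnside group $B$ of rank $2$ and large prime exponent $p$ is infinite and saturated with cyclic groups of order $p$ \cite{Adian}. Hence abelian simple groups have to be excluded, and $K\times B$ shows that it is not enough for the members of $\mathfrak M$ to be non-soluble.

Theorem~\ref{Main} is deduced from a local result in which the set of simple groups is unrestricted.

\begin{theorem}\label{Local}
Suppose that $G$ is a periodic group saturated with finite non-abelian simple groups. If $G$ has a finite Sylow $2$-subgroup $S$, then $C_G(S)$ is abelian.
\end{theorem}

Together with Shunkov's theorem on involutions with finite centralizer, this yields the following extension of Theorem~\ref{Main}.

\begin{theorem}\label{Abelian}
Every infinite periodic group which is saturated with finite non-abelian simple groups has an infinite abelian subgroup.
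\end{theorem}

These results depend on the classification of the finite simple groups. They answer Problem 14.101 when only finitely many groups of Lie type occur, but we do not settle that problem in general.

Our method has parallels with the identification of $\PSU_6(2)$ by Parker and Stroth \cite[Sections 4 and 5]{PS}. They first determine the normalizer of an abelian $3$-subgroup, on which a group generated by reflections acts. They then assemble a signalizer of order $2^9$ from four quaternion groups permuted by part of this normalizer. The four pieces commute because any two of them can be examined inside a simple subgroup $\SU_4(2)$. Here the prime $2$ and the odd primes exchange roles. The abelian subgroup is a $2$-group $D$, the signalizer is replaced by the possibly infinite group $T=C_G(D)/D$, and the pieces are the groups $[T,s]$, where $s$ is a reflection in a Weyl group. Again we prove that certain pairs of pieces commute by looking inside finite simple subgroups. This forces the group generated by all the pieces to be soluble.

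The paper is arranged as follows. Section~2 contains background results. The use of Shunkov's theorem and of the centralizers of Sylow $2$-subgroups in simple groups follows the earlier work cited above. In Section~3 we introduce $D$ and show that $N_G(D)$ induces on it no reflections beyond those of the Weyl group. Section~4 examines an arbitrary finite simple subgroup containing $D$. Its type is unknown and may be unrelated to the group from which $D$ was taken, so we work with its subgroups $\SL_2(r)$ and do not try to identify it. The pieces of $T$ are assembled in Section~5, and the three theorems are proved in Section~6.

A Sylow $2$-subgroup of a periodic group is a maximal $2$-subgroup. Fours groups count as dihedral. For $\varepsilon=\pm1$ we use the usual notation $\PSL_n^\varepsilon(q)$ and $\E_6^\varepsilon(q)$, with $\varepsilon=-1$ indicating the twisted group. Algebraic groups are written in bold type, and $\bX^\circ$ is the identity component of $\bX$. Standard facts about the finite simple groups are taken from \cite{Atlas} and \cite{GLS3}.

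\section{Preliminaries}

We start with periodic groups. The first four lemmas are well known, and we include their short proofs. Recall that two involutions in a periodic group generate a finite subgroup and that periodic soluble groups are locally finite.

\begin{theorem}[Shunkov]\label{Shunkov}
A periodic group containing an involution with finite centralizer is locally finite.
\end{theorem}

\begin{proof} See \cite{Shunkov}. \end{proof}

\begin{lemma}\label{infcent}
Let $Y$ be an infinite periodic group with no infinite locally finite subgroup. Then $C_Y(P)$ is infinite for every finite $2$-subgroup $P$ of $Y$. In particular, $Y$ is not a $2$-group.
\end{lemma}

\begin{proof}
We may assume that $Z(P)$ contains an involution $z$. Then $C_Y(z)$ is infinite by Theorem~\ref{Shunkov}. By induction on $|P|$, the centralizer of $P/\gen z$ in $C_Y(z)/\gen z$ is infinite. So $N_Y(P)$ is infinite, and hence so is $C_Y(P)$. If $Y$ were a $2$-group, we could apply this to a maximal finite subgroup and obtain a larger finite subgroup.
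\end{proof}

\begin{lemma}\label{Sylow}
Let $Y$ be a periodic group with a finite Sylow $2$-subgroup $S$. Then every $2$-subgroup of $Y$ is conjugate into $S$.
\end{lemma}

\begin{proof}
Suppose that some finite $2$-subgroup $P$ is not conjugate into $S$, and choose it with $I=P\cap S$ of maximal order. There are $x\in N_S(I)\setminus I$ and $y\in N_P(I)\setminus I$ with squares in $I$. The group $\gen{I,x,y}$ is finite, so it contains an element $g$ such that $P_1=\gen{I,x,y^g}$ is a $2$-group. By the choice of $P$, we have $P_1^h\le S$ for some $h$. Then $|P^{gh}\cap S|>|I|$, a contradiction. Thus the finite $2$-subgroups are conjugate into $S$ and have bounded order. Lemma~\ref{infcent} now shows that all $2$-subgroups are finite.
\end{proof}

\begin{lemma}\label{lift}
Let $Y$ be a periodic group and $T$ a normal subgroup without involutions. If $Y/T$ is a finite $2$-group, then $T$ has a complement in $Y$.
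\end{lemma}

\begin{proof}
Assume that $Y\neq T$. A central involution of $Y/T$ is represented by an involution $u$. The product of two involutions in $uT$ has odd order, so they are $T$-conjugate. Hence $Y=C_Y(u)T$, and we apply induction to $C_Y(u)/\gen u$.
\end{proof}

The next argument goes back to Burnside and Neumann \cite{Neumann}.

\begin{lemma}\label{three}
Let $T$ be a normal subgroup of index $3$ in a group $Y$, and assume that all elements of $Y\setminus T$ have order $3$. Then $\gen{x^T}$ is abelian for every $x\in T$.
\end{lemma}

\begin{proof}
For $x\in T$ and $g\in Y\setminus T$ we have $xx^gx^{g^2}=(xg^{-1})^3=1$. Comparing this with the same identity for $x^{-1}$ gives $[x,x^g]=1$. Therefore, for $y\in T$, the element $x$ commutes with $x^y=(x^{yg}x^{yg^2})^{-1}$.
\end{proof}

We turn to finite groups.

\begin{theorem}[Kondrat'ev and Mazurov]\label{KM}
Let $K$ be a finite non-abelian simple group with Sylow $2$-subgroup $S$. Then $C_K(S)$ is abelian. If $C_K(S)\ne Z(S)$, then $K\cong\PSL_n^\varepsilon(q)$ with $n$ not a power of $2$, or $K\cong \E_6^\varepsilon(q)$, and in both cases $q$ is odd.
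\end{theorem}

\begin{proof} See \cite{KM}. \end{proof}

We say that a finite simple group $X$ has \emph{odd Lie type} if $X=O^{p'}(\bX^\tau)$, where $\bX$ is an adjoint simple algebraic group in odd characteristic $p$ and $\tau$ is a Steinberg endomorphism.

\begin{lemma}\label{nonLie}
Let $X$ be a finite simple group which does not have odd Lie type. Suppose that $D\le X$ is an abelian $2$-group of rank at least $4$ and that $C_X(D)=D\times A$ with $|A|$ odd. Then $|A|\le 3$.
\end{lemma}

\begin{proof}
If $X$ is of Lie type in characteristic $2$, including the Tits group, then $F^*(N_X(D))$ is a $2$-group by the Borel--Tits Theorem, and so $A=1$.

Let $X=\Alt(m)$. Then $A$ is normal in $C_{\Sym(m)}(D)$. This centralizer is the direct product of the symmetric group on the fixed points of $D$ and of groups $D_i\wr\Sym(m_i)$ with $D_i$ a non-trivial $2$-group. Only the first factor can have a non-trivial normal subgroup of odd order, and such a subgroup has order $3$.

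Let $X$ be sporadic and $A\neq1$. Then $C_X(D)$ has a non-principal $2$-block. By Brauer's Third Main Theorem, $D$ lies in a defect group of a non-principal $2$-block of $X$. These defect groups are determined in \cite{Landrock}, and they have $2$-rank at most $3$ unless $X$ is the Lyons group. In that case take an elementary abelian subgroup $E\le D$ of order $16$ and $1\ne z\in E$. Then $C_X(z)\cong 2^{\textstyle\cdot}\Alt(11)$, and the involutions of $E/\gen z$ have cycle type $2^4$. So $E/\gen z$ has one regular orbit and three fixed points. Its centralizer in $\Sym(11)$ is $2^3\times\Sym(3)$, whence $|A|\le3$.
\end{proof}

\begin{lemma}\label{algebraic}
Let $X=O^{p'}(\bX^\tau)$ have odd Lie type and let $U\le X$ be an abelian $2$-group. Let $\bL(U)$ be the derived group of $C_{\bX}(U)^\circ$ and set $L(U)=O^{p'}(\bL(U)^\tau)$.
\begin{enumerate}
\item $C_{\bX}(U)^\circ$ is reductive, its Lie algebra is the fixed space of $U$ on $\mathrm{Lie}(\bX)$, and $C_{\bX}(U)/C_{\bX}(U)^\circ$ is a $2$-group.
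\item $L(U)$ is normal in $N_X(U)$. If $\bL(U)\ne1$, then the Sylow $2$-subgroups of $L(U)/Z(L(U))$ are not cyclic. If they are dihedral, then the simple factors of $\bL(U)$ have type $\A_1$ and form one $\tau$-orbit, and $L(U)\cong\SL_2(r)$ or $\PSL_2(r)$ with $r$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard; see \cite{Steinberg} and \cite[Chapter 4]{GLS3}. We recall the reason for the statement about components. By induction it suffices to consider the fixed points of an automorphism $\theta$ of $2$-power order of a connected reductive group. Lift $\theta$ to a central cover which is the direct product of a torus and a simply connected group. The fixed points on the second factor are connected \cite[Theorem 8.1]{Steinberg}, and the norm map shows that the component group of the fixed points on the torus is a $2$-group. Passing back from the cover adds only a subgroup of $\mathrm H^1(\gen\theta,Z)$, where $Z$ is the finite kernel, and this too is a $2$-group.

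For (ii), note that $L(U)$ is a central product of groups of Lie type in characteristic $p$, one for each $\tau$-orbit of simple factors of $\bL(U)$.
\end{proof}

\begin{lemma}\label{SL2}
Let $L=\SL_2(r)$ with $r$ odd, so that $\Aut(L)=\mathrm{P\Gamma L}_2(r)$.
\begin{enumerate}
\item A $2$-element of $\Aut(L)$ which centralizes a Sylow $2$-subgroup of $L$ is trivial.
\item $\PGL_2(r)$ has dihedral Sylow $2$-subgroups, and its fours groups are self-centralizing.
\item If $Y\le\Aut(L)$ contains $\PSL_2(r)$ with $2$-power index and has dihedral Sylow $2$-subgroups, then $Y\le\PGL_2(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (ii) and (iii) are well known. Suppose that an involution $\theta\in\Aut(L)$ centralizes a Sylow $2$-subgroup $Q$. As $Q$ is absolutely irreducible, $\theta\notin\PGL_2(r)$. So $r=r_0^2$, and $\theta$ raises eigenvalues to the power $r_0$. But $Q$ contains an element of order $(r-1)_2$, and this number divides neither $r_0-1$ nor $r_0+1$.
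\end{proof}

\section{A toral $2$-subgroup and its normalizer in $G$}

Until the end of Section~5, $G$ is a periodic group saturated with finite non-abelian simple groups, $S$ is a finite Sylow $2$-subgroup of $G$, and $c$ is a non-trivial element of odd order in $C_G(S)$. All $2$-subgroups of $G$ are finite, so Lemma~\ref{Sylow} applies to every subgroup of $G$. Our goal is to place $c$ in a soluble normal subgroup of $C_G(S)$.

Choose a finite simple subgroup $K$ containing $\gen{S,c}$. By Theorem~\ref{KM}, $K\cong\PSL_n^\varepsilon(q)$ or $\E_6^\varepsilon(q)$, where $q$ is odd and $n$ is not a power of $2$. Let $\bK$ be the corresponding adjoint algebraic group and $\sigma$ the Steinberg endomorphism defining $K$. Fix a maximal torus $\bH$ on which $\sigma$ acts by $h\mapsto h^{\varepsilon q}$. Set
$$H=K\cap\bH,\qquad D=O_2(H),\qquad 2^a=(q-\varepsilon)_2.$$
After conjugating $\bH$ by an element of $K$, we may assume that $D\le S$.

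Let $W$ be the Weyl group and $\R$ its set of reflections. The root system has type $\A_{n-1}$ or $\E_6$, so the product of two distinct reflections has order $2$ or $3$. If $s\in\R$ belongs to the root $\alpha$, then the root subgroups for $\pm\alpha$ generate a $\sigma$-stable group $\bK_s\cong\SL_2$. We put $K_s=\bK_s^\sigma\cong\SL_2(q)$. Then $K_s\le K$, some element of $K_s$ induces $s$ on $\bH$, and $s$ inverts $H\cap K_s$. The groups $H\cap K_s$ generate $H$.

Let $\Lambda$ be the root lattice, with roots of norm $2$, identified with the coroot lattice. Then $D\cong\Lambda/\{\lambda\mid(\lambda,\Lambda)\subseteq2^a\mathbb Z\}$ as a $W$-module, and so $D$ has the quotient
$$V=\Lambda/\{\lambda\mid(\lambda,\Lambda)\subseteq2\mathbb Z\}.$$
This is the heart of the permutation module for $\Sym(n)$ over $\GF(2)$, or the natural module for $W(\E_6)\cong\mathrm O_6^-(2)$. In either case $V$ is a faithful non-degenerate symplectic module, and the elements of $W$ which induce transvections on it are exactly the reflections. Distinct reflections therefore have distinct axes and distinct centres on $V$. Notice that $D$ has rank at least $4$ unless $K\cong\PSL_3^\varepsilon(q)$. For $s\in\R$ write $D_s=C_D(s)$.

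\begin{lemma}\label{inK}
Let $s,t\in\R$ be distinct.
\begin{enumerate}
\item If $U\le D$, $D/U$ is cyclic and $1\ne w\in C_W(U)$, then $w\in\R$ and $U=D_w$. Moreover $D_s\neq D_t$.
\item $C_{\bK}(D)=\bH$ and $N_K(D)/H=W$.
\item Every $2$-subgroup of $C_K(D_s)$ lies in $DK_s$, and $DK_s/D_s$ embeds in $\PGL_2(q)$. If a $2$-element $x\in N_K(D)$ induces $s$, then $D\gen x/D_s$ is dihedral of order $2^{a+1}$.
\item If $st=ts$, then $[K_s,K_t]=K_s\cap K_t=1$ and $D\cap K_t\le D_s$.
\item $H/D$ has a complement in $N_K(D)/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ belong to $\alpha$. Some root has inner product $-1$ with $\alpha$. Hence $D_s$ is the kernel of $\alpha$ on $D$, and $D/D_s$ is cyclic of order $2^a$, which is the exponent of $D$. In (i), the image of $U$ in $V$ has index at most $2$. So $w$ is a reflection, it is determined by $U$, and $U=D_w$ by orders.

The centralizer in $\bK$ of a subgroup $U$ of $\bH$ is generated by $\bH$, the root subgroups for the roots trivial on $U$, and representatives of $C_W(U)$. This gives (ii) and, with (i), shows that $C_{\bK}(D_s)=\bH\bK_s$. Thus $C_K(D_s)=HK_s$, and $DK_s$ is a normal subgroup of odd index in it. The action of $DK_s$ on $\bK_s$ has kernel $D_s$. The element $x$ maps to an involution of $\PGL_2(q)$ which inverts the image of $D$ and lies outside it. This proves (iii).

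In (iv) the two roots are orthogonal, so $K_s$ and $K_t$ commute and $D\cap K_t\le D_s$. The roots have different images in $V$, so $Z(K_s)\ne Z(K_t)$ and $K_s\cap K_t=1$.

For each simple reflection $s_i$ choose $x_i\in K_{s_i}$ inducing $s_i$. Then $x_i^2\in D$. For $i\ne j$, either $x_i$ and $x_j$ commute, or $x_ix_j$ is the image of a monomial matrix in $\SL_3$ belonging to a $3$-cycle and so has order $3$. The cosets $x_iD$ therefore satisfy the Coxeter relations, and (v) follows.
\end{proof}

\begin{lemma}\label{fusion}
Assume that $a=1$. If $E\le K$ is $G$-conjugate to $D$, then $E$ is $K$-conjugate to $D$.
\end{lemma}

\begin{proof}
It is enough to find $x\in\bK$ with $E=D^x$. Indeed, then $\sigma(x)x^{-1}\in C_{\bK}(D)=\bH$, and Lang's Theorem in $\bH$ allows us to choose $x$ in $\bK^\sigma=\bH^\sigma K$.

In type $\E_6$, the group $D$ has order $2^6$ and consists of all elements of order at most $2$ in $\bH$. Every elementary abelian $2$-subgroup of $\bK$ which lies in no torus has order at most $2^5$, by \cite{Griess} (see also \cite{ADL}). So $E$ is $\bK$-conjugate to $D$.

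In type $\A_{n-1}$, let $\widehat E$ be the Sylow $2$-subgroup of the preimage of $E$ in $\SL_n^\varepsilon(q)$. It has order $2^{n-1}$. If it is elementary abelian, then we diagonalize it and are done. So assume that it is not. Then $n$ is even, $\Phi(\widehat E)=\gen{-1}$, and there is $i\in\widehat E$ with $i^2=-1$. Since $4$ does not divide $q-\varepsilon$, the centralizer of $i$ in $\GL_n^\varepsilon(q)$ is $\GL_{n/2}(q^2)$, with $i$ as a scalar.

Suppose that $n\ge10$. If $\widehat E$ is abelian, then its rank $n-2$ is at most $n/2$, which is false. So $|\widehat E:Z(\widehat E)|=2^{2k}$ with $k\ge1$, and the absolutely irreducible constituents of the natural module have degree $2^k$. Hence $2^k$ divides $n$ and $Z(\widehat E)$ has rank at most $n/2^k$. This gives
$$n-1\le 2k+n/2^k+1.$$
For $k=1$ we get $n\le8$. For $k\ge2$ we have $2k\le2^k\le n/3$, as $n$ is not a power of $2$, and we get $n-2\le n/3+n/4$. Both are impossible.

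It remains to treat $n=6$. Put $2^m=(q^2-1)_2$, so that $m\ge3$. By \cite{CF}, we may regard $S$ as a subgroup of $P/\gen{-1}$, where $P=(P_0\wr2)\times P_0$ and $P_0\le\GL_2^\varepsilon(q)$ is semidihedral of order $2^{m+1}$. Let $F=Z(P_0)^3/\gen{-1}$. This is a normal fours group of $S$, and we choose an involution $z\in F\cap Z(S)$. All involutions of $D$ are $K$-conjugate to $z$.

We claim that $F$ contains every involution of $S$ which is a $2^{m-1}$th power in $S$. Let $g\in P$ and $h=g^{2^{m-1}}$ with $h^2\in\gen{-1}$. As $g^2\in P_0^3$ and $m\geq 3$, the three coordinates of $h$ are squares in $P_0$. The third has order at most $2$, so $h^2=1$. A square of order at most $2$ in $P_0$ is central, and the claim follows.

Let $j\in E$ be the image of $i$. The subgroup $\SL_3(q^2)$ centralizing $i$ meets $\gen i$ trivially. Hence $K$ contains $\gen j\times Y$, where $Y$ is the direct product of two cyclic groups of order $2^m$. Now $j$ is $G$-conjugate to $z$. By Lemma~\ref{Sylow}, applied in $C_G(z)$, there is $g\in G$ with $j^g=z$ and $Y^g\le S$. The claim gives $\Omega_1(Y^g)=F$. So $j\in Y$, a contradiction.
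\end{proof}

\begin{lemma}\label{intoK}
Let $R$ be a $2$-subgroup of $G$ containing $D$. If $a\ge2$, assume also that $D$ is normal in $R$. Then $R$ is conjugate into $K$ by an element of $N_G(D)$.
\end{lemma}

\begin{proof}
For $a=1$, combine Lemmas~\ref{Sylow} and \ref{fusion}. For $a\ge2$ we have $((\varepsilon q)^d-1)_2=2^ad_2$ for every $d\ge1$. As the product of the degrees of $W$ is $|W|$, the order formula for $K$ gives $|K|_2=|D||W|_2$. So $N_K(D)$ contains a Sylow $2$-subgroup of $G$, and we apply Lemma~\ref{Sylow} in $N_G(D)$.
\end{proof}

From now on we write
$$N=N_G(D)/D,\qquad T=C_G(D)/D,\qquad W^*=N/T.$$
Thus $W\le W^*\le\Aut(D)$.

\begin{proposition}\label{normalizer}
The following hold.
\begin{enumerate}
\item $T$ has no involutions, and every $2$-subgroup of $W^*$ is $W^*$-conjugate into $W$.
\item $C_T(P)\neq1$ for every $2$-subgroup $P$ of $N$.
\item $\R$ is invariant under conjugation by $W^*$.
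\item If $U\le D$, $D/U$ is cyclic and $P$ is a non-trivial $2$-subgroup of $C_{W^*}(U)$, then $P=\gen s$ with $s\in\R$ and $U=D_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{intoK} and \ref{inK}(ii), $D$ is a Sylow $2$-subgroup of $C_G(D)$, and so $T$ has no involutions. The rest of (i) follows from Lemmas~\ref{lift} and \ref{intoK}. In (ii), the preimage of $P$ is conjugate into $S$ and so is centralized by a conjugate of $c$.

For (iii), let $w$ be a $W^*$-conjugate of a reflection. By (i) and Lemma~\ref{inK}(i), any set of $W^*$-conjugates of reflections which generates a $2$-group can be conjugated into $\R$. Its members therefore commute, and there are at most $m$ of them, where $m$ is the largest size of a set of mutually orthogonal roots. Here $m=\lfloor n/2\rfloor$ in type $\A_{n-1}$ and $m=4$ in type $\E_6$.

The element $w$ induces a transvection on $D/\Phi(D)$. Let $e\in\Lambda$ represent its centre. Modulo $2\Lambda$, the vector $e$ is a sum of mutually orthogonal roots. In type $\A_{n-1}$ we see this by pairing the odd coordinates. In type $\E_6$, the non-zero classes are represented by $36$ roots and $27$ sums of two orthogonal roots. In both types, a set of mutually orthogonal roots extends to one of size $m$. So there are $m$ distinct commuting reflections $s_1,\dots,s_m$ which fix the image of $e$ in $D/\Phi(D)$. Each $\gen{w,s_i}$ acts unipotently on $D/\Phi(D)$ and is therefore a $2$-group. By the previous paragraph, $w$ commutes with every $s_i$. Then $\gen{w,s_1,\dots,s_m}$ is a $2$-group, and the same paragraph shows that $w$ is one of the $s_i$.

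Finally, (iv) follows from (i), (iii) and Lemma~\ref{inK}(i).
\end{proof}

\section{The finite simple subgroups containing $D$}

Let $\X$ be the set of finite simple subgroups of $G$ which contain $D$. For $X\in\X$, Proposition~\ref{normalizer}(i) and Burnside's transfer theorem give
$$C_X(D)=D\times A_X$$
with $A_X$ of odd order. Let $W_X$ be the image of $N_X(D)$ in $W^*$.

In this section we fix $X\in\X$ of odd Lie type and use the notation of Lemma~\ref{algebraic}. By part (i) of that lemma, $A_X\le C_{\bX}(D)^\circ$. Hence $A_X\le C_{\bX}(U)^\circ$ for every $U\le D$.

\begin{lemma}\label{rankone}
Suppose that $U\le D$, $D/U$ is cyclic and $\bL(U)\ne1$. Put $L=L(U)$.
\begin{enumerate}
\item $U=D_s$ for some $s\in\R$, and $s$ is induced by an element of $N_L(D)$.
\item If $t\in\R\cap W_X$ commutes with $s$ and $t\ne s$, then $t$ is induced by an element of $N_X(D)$ which centralizes $L$.
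\item If $b\in A_X$ is centralized by $N_L(D)$, then $b$ centralizes $\bL(U)$.
\end{enumerate}
Moreover, in \textup{(iii)} it suffices that $b$ is centralized by the $2$-elements of $N_L(D)$ which induce $s$.
\end{lemma}

\begin{proof}
Let $R$ be a Sylow $2$-subgroup of $DL$ containing $D$, and put $Q=R\cap L$. Then $R=DQ$ and $U\le Z(R)$. Since $U\cap L\le Z(L)$, the group $QU/U$ maps onto a Sylow $2$-subgroup of $L/Z(L)$. It is therefore not cyclic, by Lemma~\ref{algebraic}(ii). Hence $R>D$ and $N_R(D)=DN_Q(D)>D$. By Proposition~\ref{normalizer}(i) and (iv), $N_R(D)/D$ acts faithfully on $D$ as a group $\gen s$ with $s\in\R$ and $U=D_s$. This proves (i).

If $t$ is as in (ii), let $y\in N_X(D)$ be a $2$-element inducing $t$. For the proof of (iii), take $y=1$. In either case $y$ normalizes $U$ and $L$, and we choose $R$ to be normalized by $y$.

Suppose that $a\ge2$. Applying Lemmas~\ref{intoK} and \ref{inK}(iii) to $N_R(D)$, we find that $N_R(D)/U$ is dihedral of order at least $8$. Its cyclic subgroup $D/U$ of index $2$ is characteristic. So $N_R(D)$ is self-normalizing in $R$, and $R=N_R(D)$.

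Thus, for every value of $a$, Lemma~\ref{intoK} applies to $R\gen y$. In view of Proposition~\ref{normalizer}(iii), we may replace $X$ by an $N_G(D)$-conjugate and assume that $R\gen y\le K$. By Lemma~\ref{inK}(iii), $R\le DK_s$, and the non-cyclic groups $R/U$ and $QU/U$ are dihedral. Lemma~\ref{algebraic}(ii) now gives $L\cong\SL_2(r)$ or $\PSL_2(r)$.

The centre of $R$ lies in $D$ by Proposition~\ref{normalizer}(i), and it is centralized by $s$. So $Z(R)=U$. As $Q$ is normal in $R$, we get $Q\cap U\neq1$. Consequently $L\cong\SL_2(r)$, the group $Q$ is generalized quaternion, and
$$Q\cap U=Z(L)\le [Q,Q]\le K_s.$$

In the situation of (ii) we have $y\in DK_t$ by Lemma~\ref{inK}(iii). After multiplying $y$ by an element of $D$, we may assume that $y\in K_t$. By Lemma~\ref{inK}(iv), $y$ centralizes $K_s$ and
$$[Q,y]\le[DK_s,y]=[D,y]\le D\cap K_t\le U.$$
As $y$ normalizes $Q$, it follows that $[Q,y]\le Q\cap U\cap K_t\le K_s\cap K_t=1$. Hence $y$ centralizes $L$ by Lemma~\ref{SL2}(i). This proves (ii).

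Let $\pi\colon C_X(U)\to\Aut(L)$ be given by conjugation. A non-cyclic subgroup of a dihedral $2$-group contains its centralizer. So $C_R(L)\le QU$, and then $C_R(L)=U$. Thus $\pi(DL)$ has the dihedral Sylow $2$-subgroup $\pi(R)\cong R/U$, and it lies in $\PGL_2(r)$ by Lemma~\ref{SL2}(iii). Furthermore, $\pi(N_R(D))$ contains a fours group by Lemma~\ref{inK}(iii).

Now let $b\in A_X$ be centralized by the $2$-elements of $N_L(D)$ which induce $s$. Then $b$ centralizes $N_R(D)$. As $b$ is a $\tau$-fixed element of $C_{\bX}(U)^\circ$, it acts on $\bL(U)$ as a $\tau$-fixed element of the adjoint group of $\bL(U)$. These elements form the group $\PGL_2(r)$, which acts faithfully on $L$. So $\pi(b)$ is an element of odd order in $\PGL_2(r)$ which centralizes a fours group. By Lemma~\ref{SL2}(ii), $\pi(b)=1$, and $b$ centralizes $\bL(U)$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $X\in\X$ has odd Lie type. Then $A_X$ is abelian, so that $W_X$ acts on it. Furthermore, if $1\ne b\in A_X$, then
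\begin{enumerate}
\item some reflection in $\R\cap W_X$ does not centralize $b$; and
\item $b$ is not inverted by two distinct commuting reflections in $\R\cap W_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{rankone}(i) shows that $\bL(D)=1$. Hence $C_{\bX}(D)^\circ$ is a torus and $A_X$ is abelian. Put
$$\R_X=\{s\in\R\mid\bL(D_s)\ne1\}.$$
This is a $W_X$-invariant subset of $W_X$, by Lemma~\ref{rankone}(i) and Proposition~\ref{normalizer}(iii).

As $\bX$ is adjoint, $b$ acts non-trivially on some weight space of $D$ in $\mathrm{Lie}(\bX)$. Let $U$ be the kernel of this weight, so that $D/U$ is cyclic. By Lemma~\ref{algebraic}(i), $b$ is a non-central element of $C_{\bX}(U)^\circ$, and so it does not centralize $\bL(U)$. Lemma~\ref{rankone} now provides $s\in\R_X$ with $[b,s]\ne1$. This proves (i).

For every $s'\in\R_X$ we have $[A_X,s']\le L(D_{s'})$, because $A_X$ normalizes $L(D_{s'})$ and $s'$ is induced by an element of this group. So Lemma~\ref{rankone}(ii) yields
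\begin{equation}\label{cent}
[A_X,s',t]=1\quad\text{whenever } s'\in\R_X,\ t\in\R\cap W_X,\ t\ne s'\text{ and } s't=ts'.
\end{equation}
Suppose that $b$ is inverted by distinct commuting reflections $t_1,t_2\in \R\cap W_X$. Then $b\in[A_X,t_1]$ and $t_2$ does not centralize $b$. So $t_1\notin\R_X$ by \eqref{cent}. Hence $t_1$ is not $W_X$-conjugate to $s$, and therefore $st_1$ has order $2$. Now $t_1$ inverts $[b,s]$, while by \eqref{cent} it centralizes $[b,s]$. As $|A_X|$ is odd, this contradicts $[b,s]\ne1$.
\end{proof}

\section{The structure of $T$}

Throughout this section we assume that $K\not\cong\PSL_3^\varepsilon(q)$. Then $D$ has rank at least $4$, and Lemma~\ref{nonLie} gives $|A_X|\le3$ for every $X\in\X$ which does not have odd Lie type. If $Y$ is a finite subgroup of $N$, then its preimage in $N_G(D)$ lies in some $X\in\X$, and $Y\cap T$ may be identified with a subgroup of $A_X$.

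\begin{lemma}\label{commute}
Let $s,t\in\R$ be distinct and commute. If $u,v\in N$ are involutions inducing $s$ and $t$ respectively, then $[u,v]=1$.
\end{lemma}

\begin{proof}
The remarks above and Proposition~\ref{key}(ii) give the following statement.
\begin{itemize}
\item[$(*)$] Suppose that a finite subgroup $Y$ of $N$ contains elements inducing $s$ and $t$ which both invert the same non-trivial element of $Y\cap T$. Then $|Y\cap T|=3$.
\end{itemize}

Assume that $b=(uv)^2\ne1$. Then $b\in T$, and $b$ is inverted by $u$ and by $v$. By $(*)$, $b$ has order $3$ and $\gen{u,v}$ is dihedral of order $12$. Replace $v$ by the $\gen b$-conjugate which commutes with $u$. It still induces $s$ or $t$ as before, and it still inverts $b$. Let $B$ be the set of elements of $T$ which are inverted by both $u$ and $v$.

We claim that $B=\gen b$. Let $d\in B$. Applying $(*)$ to $\gen{u,v,d}$ gives $d^3=1$. The involution $uv$ centralizes $u$, $b$ and $d$. So $ub$ and $vb$ are commuting involutions which induce $s$ and $t$ and invert $(ub)(ud)=b^{-1}d$. Hence $(b^{-1}d)^3=1$, again by $(*)$. It follows that $\gen{u,ub,ud}$ is a periodic quotient of the affine Weyl group of type $\widetilde{\A}_2$, and so it is finite. Therefore $\gen{u,v,b,d}$ is finite, and $(*)$ gives $d\in\gen b$ as claimed.

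By Proposition~\ref{normalizer}(ii), there is a non-trivial $x\in C_T(\gen{u,v})$. This element normalizes $B$ and does not belong to $B$. So $\gen{u,v,b,x}$ is a finite group which violates $(*)$.
\end{proof}

We now identify $W$ with a fixed complement to $H/D$ in $N_K(D)/D$, as provided by Lemma~\ref{inK}(v). In particular, $W$ acts on $T$.

\begin{lemma}\label{fixed}
We have $|C_T(W)|\le3$.
\end{lemma}

\begin{proof}
Let $Y$ be a non-trivial finite subgroup of $C_T(W)$, and let $X\in\X$ contain the preimage of $YW$. Every member of $\R$ centralizes $Y$. By Proposition~\ref{key}(i), $X$ does not have odd Lie type, and so $|Y|=3$. Thus $C_T(W)$ has exponent dividing $3$. Such groups are locally finite by a theorem of Burnside, and the lemma follows.
\end{proof}

For $s\in\R$ define $T_s=[T,s]$, and set
$$\Sigma=\gen{T_s\mid s\in\R}.$$
All these groups are normal in $T$. Since $s$ inverts $H\cap K_s$ and $H/D$ has odd order, we have $H/D\le\Sigma$.

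\begin{theorem}\label{soluble}
The group $\Sigma$ is soluble.
\end{theorem}

\begin{proof}
Call two reflections \emph{orthogonal} if they are distinct and commute. We have $T_s\le\gen{s^T}$, so Lemma~\ref{commute} gives
\begin{equation}\label{orth}
[T_s,t]=[T_s,T_t]=1\quad\text{for orthogonal } s,t\in\R.
\end{equation}
Let $Y$ be the product of the normal subgroups $[T_s,T_t]$ of $T$ over all non-commuting pairs $s,t\in\R$. Every $s\in\R$ can be written as $t^{t'}$, where $t$ and $t'$ are reflections which do not commute with $s$. Then $T_s=T_t^{t'}\le T_tT_{t'}$, and so $[T_s,T_s]\le Y$. Hence $\Sigma/Y$ is abelian, and it remains to show that $Y$ is soluble.

Let $s$ and $t$ be non-commuting reflections. As $[T_s,T_t]\le T_s\cap T_t$, equation \eqref{orth} shows that $[T_s,T_t]$ is centralized by the group $W_{s,t}$ generated by the reflections which are orthogonal to at least one of $s$ and $t$.

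Suppose that $W$ has type $\E_6$. The reflections orthogonal to $s$ and those orthogonal to $t$ belong to two different subsystems of type $\A_5$. The only proper subsystems containing an $\A_5$ have type $\A_5$ or $\A_5+\A_1$, and each of these contains just one $\A_5$. So $W_{s,t}=W$. Therefore $Y\le C_T(W)$, and Lemma~\ref{fixed} completes this case.

Suppose that $W=\Sym(n)$, where $n\ge5$. If $s=(i\,j)$ and $t=(i\,k)$, then $W_{s,t}$ is the stabilizer $W_i$ of $i$. Let $Y_i$ be the product of the groups $[T_{(i\,j)},T_{(i\,k)}]$ with $i$, $j$, $k$ distinct. Then $Y=Y_1\cdots Y_n$, the group $W$ permutes the $Y_i$ naturally, and $W_i$ centralizes $Y_i$. As $Y_i$ is normal in $T$, it is also centralized by all $T$-conjugates of $W_i$, and hence by $T_{(j\,k)}$ whenever $i\notin\{j,k\}$. For $j\neq i$, each factor $[T_{(j\,k)},T_{(j\,l)}]$ of $Y_j$ lies in such a subgroup, because one of $k$ and $l$ differs from $i$. Thus
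$$[Y_i,Y_j]=1\quad\text{for } i\ne j.$$

For $x\in Y_1$ put $x_i=x^w$, where $w\in W$ maps $1$ to $i$. This does not depend on the choice of $w$, and $W$ permutes $x_1,\dots,x_n$. So
$$x\longmapsto x_1x_2\cdots x_n$$
is a homomorphism from $Y_1$ to $C_T(W)$. Its kernel lies in $Y_1\cap Y_2\cdots Y_n\le Z(Y_1)$. By Lemma~\ref{fixed}, $Y_1$ is soluble, and hence so is $Y$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{Local}]
Let $c$ be a non-trivial element of odd order in $C_G(S)$, and adopt the notation of Section~3. As $D\le S$, we have $C_G(S)\le C_G(D)$ and $c\in C_K(D)=H$. We claim that $cD$ lies in a soluble normal subgroup of $T$. If $K\not\cong\PSL_3^\varepsilon(q)$, then $cD\in\Sigma$, and Theorem~\ref{soluble} applies.

Suppose that $K\cong\PSL_3^\varepsilon(q)$; compare \cite{LTF} for this case. Then $S$ is semidihedral or wreathed, so it has $2$-rank $2$ and an abelian subgroup of index $2$. Let $Y\le N$ be the preimage of the subgroup of order $3$ in $W\cong\Sym(3)$. An element of $Y\setminus T$ is represented by an element $g\in N_G(D)$ of odd order which acts non-trivially on the fours group $E=\Omega_1(D)$. Let $X$ be a finite simple subgroup containing $D\gen g$. By \cite{ABG}, the simple groups of $2$-rank $2$ are $\PSL_2(r)$ and $\PSL_3^{\pm}(r)$ with $r$ odd, $\Alt(7)$, $\mathrm M_{11}$ and $\PSU_3(4)$. The last of these does not occur, as its Sylow $2$-subgroups have no abelian subgroup of index $2$. In $\PSL_3^{\pm}(r)$, the element $g$ is the image of a monomial matrix of determinant $1$ belonging to a $3$-cycle. In the other cases $N_X(E)$ is $\Alt(4)$, $\Sym(4)$ or $(\Alt(4)\times3){:}2$. So $g^3=1$ in every case, and the claim follows from Lemma~\ref{three}.

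Hence every element of odd order in $C_G(S)$ lies in a soluble normal subgroup of $C_G(S)$. The $2$-elements of $C_G(S)$ lie in $Z(S)$. So $C_G(S)$ is generated by soluble normal subgroups and, being periodic, is locally finite. Any two of its elements therefore lie, together with $S$, in a finite simple subgroup of $G$. They commute by Theorem~\ref{KM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Abelian}]
Suppose that $G$ is a counterexample. An infinite locally finite group has an infinite abelian subgroup, by the theorem of Hall, Kulatilaka and Kargapolov \cite{HK}. So $G$ has no infinite locally finite subgroup. By Lemma~\ref{infcent}, a Sylow $2$-subgroup $S$ of $G$ is finite and $C_G(S)$ is infinite. But $C_G(S)$ is abelian by Theorem~\ref{Local}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
As $\mathfrak M$ is finite, the finite subgroups of $G$ have bounded order. Hence every abelian subgroup of $G$ is finite, and $G$ is finite by Theorem~\ref{Abelian}. Applying the definition of saturation to $G$ itself shows that $G$ is isomorphic to a member of $\mathfrak M$.
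\end{proof}

\end{document}
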